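\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\ggo}{\mathfrak g}\newcommand{\kg}{\mathfrak k}\newcommand{\pg}{\mathfrak p}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spe}{\mathrm{Sp}}\newcommand{\U}{\mathrm U}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\vp}{\varphi}
\newcommand{\Rc}{\operatorname{Rc}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{teointro}{Theorem}
\newtheorem*{FC}{Finiteness conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Finiteness of homogeneous Einstein metrics]{Finiteness of homogeneous Einstein metrics on classical spaces of equal rank with up to six isotropy summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

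\begin{abstract}
We prove the finiteness conjecture of B\"ohm, Wang and Ziller for every homogeneous space $G/K$ with at most six isotropy summands, where $G$ is a compact classical group and $K$ is a connected subgroup of maximal rank. No genericity is assumed on the sizes of the blocks of $K$. We also prove it for all compact homogeneous spaces whose summands are pairwise inequivalent and bracket like those of $\SU(4)/T^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

A \emph{Ricci soliton} is a complete Riemannian manifold $(M,g)$ such that
\[
\Rc(g)=cg+\mathcal L_Xg
\]
for a constant $c\in\RR$ and a complete vector field $X$. Einstein metrics are the case $X=0$.

For homogeneous manifolds, the classification problem depends on the sign of $c$. Steady solitons ($c=0$) are flat. Expanding ones ($c<0$) were classified up to dimension $5$ by Arroyo and Lafuente \cite{AL}, and since the proof of the Alekseevskii conjecture by B\"ohm and Lafuente \cite{BL} they are known to be solvmanifolds in every dimension. Shrinking ones ($c>0$) are covered by the product of a compact homogeneous Einstein manifold and a Euclidean space (see \cite{Nab,PW}). The compact Einstein case is the least understood, and the most basic question about it is the following.

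\begin{FC}\cite{BWZ}
If the isotropy representation of a compact homogeneous space $G/K$ is a sum of pairwise inequivalent irreducible summands, for instance if $G$ and $K$ have the same rank, then the homogeneous Einstein equations have only finitely many real solutions.
\end{FC}

As in \cite{BF}, we normalize the Einstein constant to be $1$, so the equations in question are \eqref{E} below.

Invariant Einstein metrics on flag manifolds with three, four and five summands were studied in \cite{Kim}, \cite{AC} and \cite{ACS}, and on $\SU(4)/T^3$, which has six, in \cite{Sak}. The conjecture holds for generalized Wallach spaces, which have three summands (\cite{LNF,BF}).

For families with more summands, the available tool is Bernstein's theorem \cite{Ber}, brought into the subject by Graev \cite{Gr1,Gr2,Gr3} and developed by Bettiol and Friedman \cite{BF}. It gives finiteness provided that a certain discriminant does not vanish. In this way Lavrov \cite{Lav} counted the complex Einstein metrics on $\SO(2n_1+2n_2+k)/\U(n_1)\U(n_2)\SO(k)$, $k$ odd, for parameters outside some algebraic hypersurfaces. But the discriminant does vanish on actual homogeneous spaces, and it is pointed out in \cite{BF} that for this reason the method cannot prove the conjecture.

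Our first result deals with the next bracket pattern after that of Wallach spaces. We call $G/K$ \emph{tetrahedral} if it has six pairwise inequivalent irreducible summands, indexed by the edges of a tetrahedron, and its nonzero structure constants $[ijk]$ are exactly those of the four faces.

\begin{teointro}\label{main1}
On a tetrahedral compact homogeneous space, the Einstein equations have only finitely many complex solutions.
\end{teointro}

Here $G$ need not be classical or simple, and $K$ need not be connected or of maximal rank. Our main result is the following.

\begin{teointro}\label{main2}
Let $G$ be $\SU(N)$, $\SO(N)$ or $\Spe(N)$, and let $K$ be a connected closed subgroup of maximal rank such that $G/K$ has at most six isotropy summands. Then the Einstein equations of $G/K$ have only finitely many complex solutions.
\end{teointro}

The families containing the spaces with exactly six summands are given in Table \ref{ta}. By \cite[Theorem A]{BF} (see also \cite{Gr3}), with at most six summands there are at most $1683$ isolated solutions. We therefore obtain:

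\begin{corollary}
The finiteness conjecture holds for all the spaces in Theorems \ref{main1} and \ref{main2}. Each of them carries at most $1683$ invariant Einstein metrics up to scaling.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
$G$ & $K$ & Section\\ \hline
$\SU(k_1+\dots+k_4)$ & $\mathrm S(\U(k_1)\times\dots\times\U(k_4))$ & \ref{tet}\\
$\SO(k_1+\dots+k_4)$ & $\SO(k_1)\times\dots\times\SO(k_4)$ & \ref{tet}\\
$\Spe(k_1+\dots+k_4)$ & $\Spe(k_1)\times\dots\times\Spe(k_4)$ & \ref{tet}\\ \hline
$\SO(2n_1+2n_2+k)$ & $\U(n_1)\times\U(n_2)\times\SO(k)$ & \ref{bc}\\
$\Spe(n_1+n_2+k)$ & $\U(n_1)\times\U(n_2)\times\Spe(k)$ & \ref{bc}\\ \hline
\end{tabular}
\vspace{.2cm}
\caption{In the second row at most one $k_i$ is odd and at most one equals $2$. In the fourth, $k\ne2$.}\label{ta}
\end{table}

The proofs start as Bernstein's does, and as in the work of Hampton and Moeckel on the four-body problem \cite{HM}: an infinite set of solutions gives a solution in Laurent series with a pole. Bernstein's test uses only the terms of highest degree, which Graev interpreted as a complex Ricci-flat metric on a contraction of $G/K$. When such a metric exists, the test is inconclusive. We go further in three ways. We show that a particular kind of term must have positive degree, and we sort the summands by comparing them with it (Lemma \ref{steep}). We use combinations of the equations in which the leading terms cancel identically, so that the next ones become visible. Finally, we use the positivity of the structure constants to exclude the resulting complex equations.

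\begin{remark}
We do not settle the conjecture in general. The lemmas of Section \ref{pre} hold for any number of summands, but we have not been able to complete the case analysis for the flag manifolds of $\SU(N)$ with five blocks, which have ten summands.
\end{remark}

Section \ref{pre} contains the equations and the general facts on Laurent solutions. Theorem \ref{main1} is proved in Section \ref{tet}, and Theorem \ref{main2} in Sections \ref{bc} and \ref{rest}.

\section{Preliminaries}\label{pre}

\subsection{The homogeneous Einstein equations}$\,$

Let $Q$ be a bi-invariant inner product on $\ggo$, and let $\ggo=\kg\oplus\pg_1\oplus\dots\oplus\pg_r$ be a $Q$-orthogonal decomposition in which the $\pg_i$ are pairwise inequivalent irreducible $K$-modules. The invariant metrics are $\sum x_iQ|_{\pg_i}$ with $x_i>0$. Let $d_i=\dim\pg_i$, let $-b_iQ$ be the restriction to $\pg_i$ of the Killing form $B$, and let
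\[
[ijk]=\sum Q([X_\alpha,X_\beta],X_\gamma)^2,
\]
where the sum runs over $Q$-orthonormal bases of $\pg_i$, $\pg_j$ and $\pg_k$. We put $a_i=\frac12d_ib_i$ and $c_{ijk}=\frac12[ijk]$. The numbers $c_{ijk}\ge0$ are symmetric in their indices, and by \cite[Lemma 1.5]{WZ},
\begin{equation}\label{cas}
a_i\ge\sum_{j,k}c_{ijk}.
\end{equation}
By \cite[Lemma 1.1]{PS}, the condition $\Rc(g)=g$ is the system
\begin{equation}\label{E}
d_i=\frac{a_i}{x_i}+\frac12\sum_{j,k}c_{ijk}\,T(x_i;x_j,x_k),
\qquad T(x;y,z)=\frac{x}{yz}-\frac{y}{xz}-\frac{z}{xy}.
\end{equation}
We denote its $i$-th equation by $E(x_i)$. A \emph{complex solution} is a solution in $(\CC^*)^r$. For any $\vp\in\RR^r$, adding the equations with weights $\vp_i$ gives
\begin{equation}\label{W}
\sum_i d_i\vp_i=\sum_i\frac{a_i\vp_i}{x_i}
+\frac12\sum_{i,j,k}c_{ijk}(\vp_k-\vp_i-\vp_j)\frac{x_k}{x_ix_j}.
\end{equation}

By a \emph{triple} we mean an unordered triple of variables $(x_i,x_j,x_k)$, with repetitions allowed, such that $c_{ijk}\ne0$. Its \emph{monomials} are $x_k/(x_ix_j)$ and the permutations of this expression.

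\subsection{Laurent solutions}$\,$

For a Laurent series $f\in\CC((t))$ we put $\deg f=-\operatorname{ord}_{t=0}f$, so that positive degree means a pole. All limits are taken as $t\to0$, and $f\sim g$ means $\lim f/g=1$.

\begin{lemma}\label{laurent}
If \eqref{E} has infinitely many complex solutions, then it has a solution in nonzero Laurent series whose degrees $e_i=\deg x_i$ are not all zero. For any such solution,
\begin{equation}\label{vol}
\sum d_ie_i=0.
\end{equation}
In particular, some $e_i$ is positive and some $e_i$ is negative.
\end{lemma}

\begin{proof}
The solution set contains an irreducible algebraic curve. Some coordinate is nonconstant on it, and so has a pole on its smooth projective model. We expand all the coordinates in a local parameter $t$ at that pole.

The right-hand side of $E(x_i)$ is $-x_i\,\partial R/\partial x_i$, where
\[
R=\sum_i\frac{a_i}{x_i}-\frac12\sum_{i,j,k}c_{ijk}\frac{x_k}{x_ix_j}
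\]
is the scalar curvature. By \eqref{W} with $\vp=(1,\dots,1)$, $R=\sum d_i$ along the solution. Hence $0=dR/dt=-\sum d_ix_i'/x_i$, and taking the residue gives \eqref{vol}.
\end{proof}

From now on we fix such a \emph{Laurent solution}. In each case of the theorems we will derive a contradiction from its existence.

A monomial $x_k/(x_ix_j)$ is called \emph{steep} if $e_k>\max(e_i,e_j)$.

\begin{lemma}\label{steep}
There is a steep monomial of positive degree.
\end{lemma}

\begin{proof}
Suppose not, and use \eqref{W} with $\vp_i=\max(e_i,0)$. The left-hand side is a positive constant, and the nonzero terms $a_i\vp_i/x_i$ have negative degree. It is therefore enough to show that every monomial $x_k/(x_ix_j)$ of degree $\ge0$ has $\vp_k-\vp_i-\vp_j=0$.

If $e_i,e_j\ge0$, then $e_k>e_i+e_j$ would make the monomial steep of positive degree. So $e_k=e_i+e_j$, as required. If, say, $e_i<0$, then $\vp_k-\vp_i-\vp_j=\vp_k-\vp_j$. If this is nonzero, then $e_j\ne e_k$ and the larger of the two is positive. The monomial of this triple with the corresponding numerator is then steep, of degree greater than $-e_i>0$. This is a contradiction.
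\end{proof}

\subsection{Dominant monomials and short variables}$\,$

Let $\mu>0$ be the largest degree of a steep monomial. The steep monomials of degree $\mu$ are called \emph{dominant}, and so are their triples. We define the \emph{length} of $x_i$ by
\[
\ell(x_i)=\ell_i=e_i+\mu,
\]
and call $x_i$ \emph{short} if $\ell_i\le0$. Thus
\[
\deg\frac1{x_i}=\mu-\ell_i,\qquad \deg\frac{x_k}{x_ix_j}=\mu-(\ell_i+\ell_j-\ell_k).
\]
A triple has at most one steep monomial, and hence at most one dominant monomial.

\begin{lemma}\label{basic}
Let $(x_i,x_j,x_k)$ be a triple.
\begin{enumerate}[(i)]
\item If $x_i$ is short, then either $e_j=e_k$, or both $x_j$ and $x_k$ are short. In particular, if two entries of a triple are short, so is the third.
\item A dominant triple contains no short variable.
\item If the triple contains no short variable, then $\ell_k\le\ell_i+\ell_j$, with equality if and only if $x_k/(x_ix_j)$ is dominant.
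\item Assume that no triple containing $x_k$ contains a short variable. Then the terms of degree $\ge\mu$ in $E(x_k)$ are precisely the dominant monomials involving $x_k$. Consequently, $x_k$ cannot lie in exactly one dominant triple.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x_i$ is short, $e_k>e_j$ and $x_k$ is not short, then $x_k/(x_ix_j)$ is steep of degree greater than $-e_i\ge\mu$. This is impossible, and (i) follows.

If $x_k/(x_ix_j)$ is dominant, then $\ell_k=\ell_i+\ell_j$ and $\ell_k>\ell_i,\ell_j$. So all three lengths are positive, which is (ii).

If the three lengths are positive and $\ell_k\ge\ell_i+\ell_j$, then $x_k/(x_ix_j)$ is steep of degree $\ge\mu$, hence dominant. This gives (iii). Part (iv) follows from (iii), since $d_k$ and $a_k/x_k$ have degree less than $\mu$.
\end{proof}

The next lemma applies even when the dominant terms cancel in every equation.

\begin{lemma}\label{grading}
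Assume that no variable is short, that all $a_i$ are positive and that every triple is dominant. Then there is no $\vp\in\RR^r$ with both of the following properties:
\begin{enumerate}[(a)]
\item $\vp_k=\vp_i+\vp_j$ whenever $x_k/(x_ix_j)$ is dominant;
\item exactly one of the variables of minimal length has $\vp_i\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_0$ be the minimal length. By Lemma \ref{laurent}, $0<\ell_0<\mu$. By (a), the dominant monomials do not occur in \eqref{W}. Any other monomial has the form $x_i/(x_jx_k)$ with $\ell_k=\ell_i+\ell_j$, so its degree is $\mu-2\ell_j<\mu-\ell_0$. By (b), equation \eqref{W} then has exactly one term of the top degree $\mu-\ell_0>0$, which is impossible.
\end{proof}

\section{Proof of Theorem \ref{main1}: tetrahedral spaces}\label{tet}

We write the variables as $x_{ij}=x_{ji}$ with $1\le i\ne j\le4$, and we refer to the four triples as the faces $ijk$. All the constants $a_{ij}$ are positive by \eqref{cas}.

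Some face, say $234$, is dominant, and so its edges are not short. If two of $x_{12},x_{13},x_{14}$ were short, then by Lemma \ref{basic}, (i) an edge of $234$ would be short. Hence there is at most one short variable.

\subsection{No short variable}\label{tet0}$\,$

Each edge lies in exactly two faces, so all four faces are dominant by Lemma \ref{basic}, (iv). We relabel the vertices so that $\ell_{14}$ is maximal and $\ell_{12}\le\ell_{13}$. Then
\[
\ell_{14}=\ell_{12}+\ell_{24}=\ell_{13}+\ell_{34},\qquad
\delta:=\ell_{13}-\ell_{12}=\ell_{24}-\ell_{34}\ge0.
\]
Since $123$ and $234$ are dominant, either $\ell_{23}=\delta$, or $\ell_{23}=\ell_{12}+\ell_{13}=\ell_{24}+\ell_{34}$.

In the first case, the $\ell_{ij}$ are the distances between four distinct points on a line, in the order $1,2,3,4$. The minimal length is attained only on edges joining consecutive points. Let $x_{s,s+1}$ be one of the minimal edges. For $i<j$, put $\vp_{ij}=1$ if $i\le s<j$, and $\vp_{ij}=0$ otherwise. This contradicts Lemma \ref{grading}.

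In the second case, the dominant monomials are
\[
\frac{x_{14}}{x_{12}x_{24}},\qquad\frac{x_{14}}{x_{13}x_{34}},\qquad
\frac{x_{23}}{x_{12}x_{13}},\qquad\frac{x_{23}}{x_{24}x_{34}}.
\]
Let $u_1,\dots,u_4\ne0$ be their leading coefficients, each multiplied by the constant of its face. Then $E(x_{14})$, $E(x_{12})$ and $E(x_{13})$ give $u_1+u_2=u_1+u_3=u_2+u_3=0$, which is impossible.

\subsection{One short variable}$\,$

Let $x_{12}$ be short. By Lemma \ref{basic}, (i), the limits
\[
\alpha=\lim x_{13}/x_{23},\qquad\beta=\lim x_{14}/x_{24}
\]
exist and are nonzero. One of the faces $134$ and $234$ is dominant, and therefore both are. Their dominant monomials $f$ and $f'$ correspond to each other under the exchange of $1$ and $2$. By $E(x_{34})$, $\lim f/f'$ is a negative real number.

Exchanging $3$ and $4$ if necessary, we have $f=x_{34}/(x_{13}x_{14})$ or $f=x_{14}/(x_{13}x_{34})$. We put $\gamma=\beta$ in the first case and $\gamma=1/\beta$ in the second. In both cases $\lim f/f'=1/(\alpha\gamma)$, so $\alpha\gamma<0$.

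Let $c,c',c''$ be the constants of the faces $123$, $124$, $134$. Since $x_{12}$ is short, $L=c''\lim x_{12}f$ is finite. Multiplying $E(x_{13})$, $E(x_{14})$ and $E(x_{12})$ by $x_{12}$ and taking limits, we get
\[
c(\alpha-\alpha^{-1})=L=c'(\gamma-\gamma^{-1}),\qquad
a_{12}=c(\alpha+\alpha^{-1})+c'(\gamma+\gamma^{-1}).
\]
Hence $\frac12a_{12}=c\alpha+c'\gamma^{-1}=c\alpha^{-1}+c'\gamma$. The product of these two expressions gives
\[
\tfrac14a_{12}^2=c^2+c'^2+cc'\Big(\alpha\gamma+\frac1{\alpha\gamma}\Big)\le(c-c')^2.
\]
But $a_{12}\ge2(c+c')$ by \eqref{cas}, and $c,c'>0$. This contradiction proves Theorem \ref{main1}. \qed

\begin{remark}
For the first row of Table \ref{ta}, the constant of the face $ijl$ is proportional to $k_ik_jk_l$. In the first case of Section \ref{tet0}, the dominant terms can then cancel in all six equations precisely when $k_1k_3=k_2k_4$. So there are infinitely many spaces on which the terms of highest degree do not decide finiteness.
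\end{remark}

\section{Proof of Theorem \ref{main2}: two unitary factors}\label{bc}

In this section we treat the last two rows of Table \ref{ta}, for all $n_1,n_2\ge1$ and $k\ge0$ ($k\ne2$ in the orthogonal case). We put $(\varepsilon,n_0)=(-1,k)$ in the orthogonal case, $(\varepsilon,n_0)=(1,2k)$ in the symplectic case, and
\[
m_i=n_i+\varepsilon\quad(i=1,2),\qquad h=2n_1+2n_2+n_0+2\varepsilon.
\]
Observe that $0\le m_i\le2n_i$ and that
\begin{equation}\label{h}
h=2m_1+2n_2+n_0=2m_2+2n_1+n_0=n_1+n_2+m_1+m_2+n_0.
\end{equation}

The center of $K$ acts on the summands with weights $\theta_1-\theta_2$, $\theta_1+\theta_2$, $\theta_i$ and $2\theta_i$. We call the corresponding variables $p$, $q$, $y_i$ and $w_i$. The dimensions are
\[
d_p=d_q=2n_1n_2,\qquad d_{y_i}=2n_0n_i,\qquad d_{w_i}=n_im_i.
\]
The variables $y_i$ are absent if $n_0=0$, and $w_i$ is absent if $m_i=0$. All terms, triples and equations of absent variables are to be omitted.

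We take $Q=-B/(4h)$, so that $a_i=2hd_i$. The usual count of triples of roots gives the following triples and constants $c_{ijk}$:
\[
\begin{array}{llll}
A_i=(p,q,w_i): & 2n_1n_2m_i, \qquad & C_i=(w_i,y_i,y_i): & 2n_0n_im_i,\\[2pt]
B_p=(p,y_1,y_2): & 2n_0n_1n_2, & B_q=(q,y_1,y_2): & 2n_0n_1n_2.
\end{array}
\]
After dividing by the dimensions, the equations are
\begin{align*}
E(p):\quad 1&=2h/p+m_1T(p;q,w_1)+m_2T(p;q,w_2)+n_0T(p;y_1,y_2),\\
E(y_1):\quad 1&=2h/y_1+n_2T(y_1;p,y_2)+n_2T(y_1;q,y_2)-m_1w_1/y_1^2,\\
E(w_1):\quad 1&=2h/w_1+2n_2T(w_1;p,q)+n_0T(w_1;y_1,y_1),
\end{align*}
together with those obtained by the exchanges $p\leftrightarrow q$ and $1\leftrightarrow2$. We use these two symmetries freely. As a check on the constants, the K\"ahler--Einstein metric is the solution
\[
p=2(n_1+n_2),\quad y_2=2(m_2+n_0),\quad y_1=p+y_2,\quad q=y_1+y_2,\quad w_i=2y_i.
\]

With the variables in the order $(p,q,y_1,y_2,w_1,w_2)$, consider the weights
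\[
\vp=(0,2,1,1,2,2),\qquad\psi=(1,1,0,1,0,2).
\]
If $n_0>0$, then equation \eqref{W} for $\vp$ takes the form
\begin{equation}\label{star}
\frac{n_1}{y_1}+\frac{n_2}{y_2}=\kappa+\Lambda,
\end{equation}
where $\kappa>0$ is a constant and $\Lambda$ is a linear combination of
\[
\frac1q,\qquad\frac1{w_i},\qquad\frac{p}{y_1y_2},\qquad\frac{y_1}{qy_2},\qquad\frac{y_2}{qy_1},\qquad\frac{p}{qw_i}.
\]

If $p$ and $q$ are both short, then so are the $w_i$. Every triple then contains a short variable, contrary to Lemmas \ref{steep} and \ref{basic}, (ii). If $p$ and some $w_i$ are short, then so is $q$, and the same applies. Up to symmetry, this leaves the four cases below.

\subsection{No short variable}$\,$

We use Lemma \ref{basic}, (iii) and (iv) throughout. Since $w_i$ lies only in $A_i$ and $C_i$, one of these is dominant if and only if the other is. If no $A_i$ is dominant, then looking at $p$ and $q$ we see that neither $B_p$ nor $B_q$ is dominant. There would then be no dominant triple at all. So $n_0>0$, and for some $i$ both $A_i$ and $C_i$ are dominant. For any such $i$ we have $\ell(w_i)=2\ell(y_i)$.

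\subsubsection{The dominant monomial of some $A_i$ has numerator $p$ or $q$}\label{numq}$\,$

We may assume that this monomial is $q/(pw_1)$. Put $P=\ell(p)$ and $Y=\ell(y_1)$. Then
\[
P+2Y=\ell(q)\le Y+\ell(y_2)\le P+2Y.
\]
Hence $\ell(y_2)=P+Y$, and the monomials
\[
f_1=\frac{q}{pw_1},\qquad f_2=\frac{w_1}{y_1^2},\qquad
f_3=\frac{y_2}{py_1},\qquad f_4=\frac{q}{y_1y_2}
\]
are dominant.

Suppose that $w_2$ is absent, or that $A_2$ and $C_2$ are dominant. Then $\ell=P\psi+Y\vp$, and every triple is dominant. Only $p$ and $y_1$ can have minimal length, so one of $\psi$, $\vp$ contradicts Lemma \ref{grading}.

We may thus assume that $w_2$ is present and that $f_1,\dots,f_4$ are the only dominant monomials. From $E(w_1)$, $E(q)$ and $E(y_2)$ we get
\[
n_0f_2\sim2n_2f_1,\qquad n_0f_4\sim-m_1f_1,\qquad f_3\sim f_4.
\]
The last relation says that $y_2^2\sim pq$. Since $f_1f_2=f_3f_4$, we also obtain
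\begin{equation}\label{res}
m_1^2=2n_0n_2.
\end{equation}

Equation \eqref{res} has infinitely many integer solutions, so we must go on to lower degrees. We have $\ell(w_2)\ge\ell(q)-\ell(p)=2Y$, and thus $\deg\Lambda\le\mu-2Y$. Both $\Lambda$ and $1/y_2$ then have smaller degree than $1/y_1$, and \eqref{star} forces $\deg y_1=0$, that is, $Y=\mu$. It follows that $q,y_2,w_1,w_2$ have positive degree. By Lemma \ref{laurent}, $\deg p<0$, so $P<\mu$.

The terms $1/w_2$ and $p/(qw_2)$ have negative degree, and $E(w_2)$ gives $\lim(F-F')=1$, where
\[
F=\frac{2n_1w_2}{pq}+\frac{n_0w_2}{y_2^2}\sim(2n_1+n_0)\frac{w_2}{pq},
\qquad F'=\frac{2n_1q}{pw_2}.
\]
As $\deg F+\deg F'=-2\deg p>0$, we must have $F\sim F'$. Hence $\alpha=\lim w_2/q$ exists, and $(2n_1+n_0)\alpha^2=2n_1$.

Now consider \eqref{W} for $\psi$. The monomials $f_1,\dots,f_4$, $w_2/(pq)$ and $w_2/y_2^2$ do not occur in it. The other monomials of the four dominant triples have degree at most $\mu-2P$. So the only terms of degree $\ge\mu-P$ are
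\[
2h\,d_p\,\frac1p\qquad\text{and}\qquad-2m_2\,d_p\,\frac{q}{pw_2}.
\]
This gives $h\alpha=m_2$, that is,
\[
2n_1h^2=m_2^2(2n_1+n_0).
\]
By \eqref{h}, $h^2>4m_2^2$ and $h^2\ge8m_2(2n_1+n_0)$. The first inequality implies $n_0>6n_1$. The second implies $m_2\ge16n_1$, so $n_2\ge15n_1$. Therefore $2n_0n_2>4n_1^2\ge m_1^2$, which contradicts \eqref{res}.

\subsubsection{Every dominant $A_i$ has dominant monomial $w_i/(pq)$}$\,$

We may assume that $A_1$ is dominant and that $\ell(p)\le\ell(q)$. Then $\ell(p)+\ell(q)=2\ell(y_1)$. Since $y_1$ lies in the dominant triple $C_1$, at least one of $B_p$, $B_q$ is dominant.

If $A_2$ were dominant, we would have $\ell(y_1)=\ell(y_2)$ and $\ell(p),\ell(q)<\ell(y_1)+\ell(y_2)$, so neither $B_p$ nor $B_q$ would be dominant. Hence $A_2$ and $C_2$ are not dominant, and looking at $y_2$ we see that both $B_p$ and $B_q$ are. Thus each of $\ell(p),\ell(q)$ equals $|\ell(y_1)-\ell(y_2)|$ or $\ell(y_1)+\ell(y_2)$.

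If $\ell(p)<\ell(q)$, then $\ell(q)=\ell(y_1)+\ell(y_2)$ and $\ell(p)=\ell(y_1)-\ell(y_2)$. The variable $w_2$ must be absent, for otherwise $\ell(w_2)\ge\ell(q)-\ell(p)=2\ell(y_2)$ and $C_2$ would be dominant. So every triple is dominant, and Lemma \ref{grading} gives a contradiction as in Section \ref{numq}, with $1$ and $2$ exchanged.

If $\ell(p)=\ell(q)$, then both equal $\ell(y_1)$, and $\ell(y_2)=2\ell(y_1)$. The dominant monomials are $w_1/(pq)$, $w_1/y_1^2$, $y_2/(py_1)$ and $y_2/(qy_1)$. Comparing $E(p)$ with $E(q)$ gives $p\sim q$, whereas $E(y_2)$ gives $p\sim-q$. This is a contradiction.

\subsection{The variable $y_1$ is short}$\,$

By Lemma \ref{basic}, (i), $w_1$ is short if it is present. If one of $p,q,y_2$ were short, then all three would be, and there would be no dominant triple. Hence none of them is short, and they have the same degree. Put
\[
\alpha=\lim p/y_2,\qquad\beta=\lim q/y_2,\qquad s=\alpha+\beta,\qquad\Pi=\alpha\beta.
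\]
The only monomials that can be dominant are $w_2/(pq)$ and $w_2/y_2^2$. They have the same degree, so both are dominant, and $E(w_2)$ gives
\[
\Pi=-2n_1/n_0<0.
\]
Note that if $\alpha=\beta$, then $s$ is purely imaginary.

\subsubsection{The variable $w_1$ is absent}$\,$

Multiplying $E(y_1)$ and $E(p)-E(q)$ by $y_1$ and taking limits, we obtain
\[
2h=n_2s(1+\Pi^{-1}),\qquad(\alpha-\beta)(1+\Pi^{-1})=0.
\]
The first equation shows that $\Pi\ne-1$ and that $s$ is real and nonzero. The second then gives $\alpha=\beta$, a contradiction.

\subsubsection{The variable $w_1$ is present}$\,$

We have $\deg w_1\le\deg y_1$, since otherwise $w_1/y_1^2$ would be steep of degree greater than $\mu$. Put $\rho=\lim w_1/y_1$. We multiply $E(y_1)$ by $y_1$, and $E(w_1)$ and $E(p)-E(q)$ by $w_1$. In the limit,
\begin{gather}
2h=m_1\rho+n_2s(1+\Pi^{-1}),\label{y1}\\
2h-2n_0+n_0\rho^2=2n_2(s^2\Pi^{-1}-2),\label{y2}\\
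(\alpha-\beta)\big(2m_1s+n_0\rho(1+\Pi)\big)=0.\label{y3}
\end{gather}

If $\alpha=\beta$, then $s^2=4\Pi$, and by \eqref{h} equation \eqref{y2} reads $n_0\rho^2=-4m_1$. So $\rho$ and $s$ are both purely imaginary, contradicting \eqref{y1}.

If $\alpha\ne\beta$, then $s$ is a real multiple of $\rho$ by \eqref{y3}. By \eqref{y1}, both are real. The left-hand side of \eqref{y2} is then positive and its right-hand side is negative, again a contradiction.

\subsection{The variable $w_1$ is short, and $p,q,y_1,y_2$ are not}$\,$

Here $\deg p=\deg q$. Suppose first that one of $B_p,B_q$ is dominant. Then both are, and their dominant monomials correspond under $p\leftrightarrow q$. These are the only terms of degree $\ge\mu$ in $E(y_1)$, since $\deg(w_1/y_1^2)<\deg(1/y_1)<\mu$. Hence $p\sim-q$. Multiplying $E(w_1)$ by $w_1$ and taking the limit, we get $2h-2n_0+4n_2=0$, which is false.

So one of $A_2,C_2$ is dominant, and $w_2$ is not short. By Lemma \ref{basic}, (iv) applied to $w_2$, both are dominant. But then $y_2$ lies in exactly one dominant triple, contrary to the same lemma.

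\subsection{The only short variable is $p$}$\,$

We may assume that $n_1\ge n_2$. There is a dominant triple, and it does not contain $p$, so $n_0>0$. By Lemma \ref{basic}, (i), $\deg w_i=\deg q$ and $\deg y_1=\deg y_2$. The only monomials that can be dominant are thus $q/(y_1y_2)$ and the $w_i/y_i^2$. They have the same degree, so all of them are dominant:
\[
\ell(y_1)=\ell(y_2)=Y>0,\qquad\ell(q)=\ell(w_i)=2Y.
\]
Put
\[
\alpha_i=\lim w_i/q,\qquad\beta=\lim y_1/y_2,\qquad z=\frac{n_0}2\lim\frac{pq}{y_1y_2}.
\]
The last limit is finite, and it is nonzero exactly when $\deg p=-\mu$. Multiplying $E(p)$, $E(q)$, $E(w_i)$ and $E(y_1)$ by $p$, we obtain in the limit
\begin{gather}
2h=\sum m_i(\alpha_i+\alpha_i^{-1})+n_0(\beta+\beta^{-1}),\label{p1}\\
\sum m_i(\alpha_i-\alpha_i^{-1})=2z,\label{p2}\\
n_2(\alpha_1-\alpha_1^{-1})=-z\alpha_1\beta^{-1},\qquad
n_1(\alpha_2-\alpha_2^{-1})=-z\alpha_2\beta,\label{p3}\\
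n_0n_2(\beta-\beta^{-1})=2z\,(n_2+m_1\alpha_1\beta^{-1}).\label{p4}
\end{gather}

If $z=0$, then $\alpha_i,\beta\in\{\pm1\}$, and \eqref{p1} contradicts $h>m_1+m_2+n_0$. Hence $z\ne0$ and $\deg p=-\mu$. By \eqref{p2}, some $w_i$ is present. Since $d_p=d_q$, the inequality $Y\ge\mu$ would then make the sum in \eqref{vol} positive. So $Y<\mu$.

In \eqref{star}, the two terms on the left have degree $\mu-Y>0$, while $\deg\Lambda\le\mu-2Y$. Their leading coefficients must therefore cancel:
\[
\beta=-n_1/n_2.
\]

Now \eqref{p3} becomes $\alpha_i-\alpha_i^{-1}=z\alpha_i/n_i$. Put $s_i=m_i\alpha_i/n_i$, with $s_i=0$ if $w_i$ is absent. In either case,
\begin{equation}\label{si}
n_i(n_i-z)s_i^2=m_i^2.
\end{equation}
Equation \eqref{p2} gives $s_1+s_2=2$, so we write $s_1=1+\sigma$ and $s_2=1-\sigma$. Let
\[
\Delta=n_1-n_2=m_1-m_2\ge0,\qquad\eta=\frac{n_0(n_1+n_2)}{2n_1n_2},\qquad
\tau=m_1+m_2+\eta(n_1+n_2).
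\]
Since $m_i(\alpha_i+\alpha_i^{-1})=(2n_i-z)s_i$, equations \eqref{p4} and \eqref{p1} become
\[
z\sigma=\eta\Delta,\qquad\Delta\sigma-z=\tau.
\]
It follows that $z^2+\tau z-\eta\Delta^2=0$. So $z$ is real, and hence so is $\sigma$.

If $z<0$, then $\sigma\le0$, so $s_2\ge1$ and $-z\ge\tau>2m_2$. By \eqref{si},
\[
m_2^2>n_2(n_2+2m_2)>m_2^2,
\]
where the last inequality uses $m_2\le2n_2$. This is a contradiction.

If $z>0$, then $\Delta\sigma>m_1+m_2$. Hence $\Delta>0$, $\sigma>1$ and $s_1>2m_1/\Delta$. Since $s_2<0$, the variable $w_2$ is present, and \eqref{si} for $i=2$ gives $z<n_2$. Thus $n_1-z>\Delta$, and \eqref{si} for $i=1$ gives
\[
m_1^2>n_1\Delta\cdot\frac{4m_1^2}{\Delta^2}>m_1^2.
\]
This is again a contradiction, and the spaces of this section have no Laurent solution.

\section{Proof of Theorem \ref{main2}: the remaining spaces}\label{rest}

Observe first that if there is at most one triple, then there is no Laurent solution. Indeed, by Lemma \ref{steep} there would be exactly one triple and it would be dominant, contrary to Lemma \ref{basic}, (ii) and (iv).

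The connected subgroups of maximal rank are known by \cite{BdS}. For $G=\SU(N)$ they are the groups $\mathrm S(\U(k_1)\times\dots\times\U(k_u))$, and there are $\binom u2$ summands. If $u\le3$ there is at most one triple, and if $u=4$ the space is tetrahedral.

For $G=\SO(N)$ or $\Spe(N)$, the group $K$ is, up to an automorphism of $G$, a product of $u$ unitary blocks $\U(n_i)$ and $v$ orthogonal, respectively symplectic, blocks. We count $\SO(2)$ as $\U(1)$, and we count a block $\SO(1)$ if there is one. With $m_i$ as in Section \ref{bc}, the number of summands is
\[
u(u-1)+uv+\binom v2+\#\{i:m_i>0\}.
\]
This is at most $6$ only in the following cases.

\subsection{$u=0$, $v\le4$}$\,$

If $v\le3$ there is at most one triple. If $v=4$ the space is tetrahedral, and Theorem \ref{main1} applies.

\subsection{$u=1$, $v\le3$}$\,$

If $v\le1$, or if $v=2$ and $m_1=0$, there is at most one triple. If $v=3$, then $m_1=0$. So the unitary block is $\SO(2)$, and the space is tetrahedral.

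Suppose that $v=2$ and $m_1>0$. There are four variables $w,y_1,y_2,x$, and the triples are $(x,y_1,y_2)$, $(w,y_1,y_1)$ and $(w,y_2,y_2)$. Neither $y_i$ is short, for otherwise $w$ would be short and there would be no dominant triple.

If $x$ is not short, then by Lemma \ref{basic}, (iv) its only triple is not dominant. Some $(w,y_i,y_i)$ is then dominant, so no variable is short and $y_i$ lies in exactly one dominant triple. This is a contradiction.

If $x$ is short, then $\beta=\lim y_1/y_2$ exists and is nonzero, and both monomials $w/y_i^2$ are dominant. By $E(w)$, $\beta^2<0$. But multiplying $E(x)$ by $x$ gives $a_x=c_{xy_1y_2}(\beta+\beta^{-1})$ in the limit. The left-hand side is positive and the right-hand side is purely imaginary, a contradiction.

\subsection{$u=2$, $v\le1$}$\,$

These are the spaces of Section \ref{bc}.

\subsection{$u=3$, $v=0$}$\,$

All the $m_i$ vanish, so $G/K=\SO(6)/T^3=\SU(4)/T^3$, which is tetrahedral.

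\medskip
By Lemma \ref{laurent}, this completes the proof of Theorem \ref{main2}. \qed

\end{document}
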